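\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mix}{H^{1/2}\to H^{-1/2}}

\begin{document}

\title[Generic rough shear flows: an elementary proof]{An elementary proof of
mixing and enhanced dissipation for generic rough shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galeati and Gubinelli proved that a prevalent shear flow in
$B^\alpha_{1,\infty}$, $\alpha\in(0,1)$, mixes on the scale $H^{1/2}$ at rate
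$t^{1/(2\alpha)}$ and enhances dissipation at rate $\nu^{\alpha/(\alpha+2)}$,
up to arbitrarily small losses in the exponents, and that no flow in this
space does better. We give a short, self-contained proof of these results, in
every space $B^\alpha_{p,q}$. Prevalence is witnessed by a single random series
of hat functions, and mixing follows from the bounded differences inequality.
Both bounds on the dissipation rate follow from the energy identity and from
testing the equation against two functions on each dyadic interval. In
particular, we obtain Wei's criterion for enhanced dissipation without any
spectral theory.

\medskip
\noindent\textbf{MSC(2020):} 35Q35, 37C20, 76F25, 76R50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A passive scalar carried by a shear flow $u:\T\to\R$, with diffusivity
$\nu\in[0,1]$, evolves on $\T^2$ according to
\begin{equation}\label{eq:main}
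  \partial_t f+u(y)\,\partial_x f=\nu\Delta f,\qquad f|_{t=0}=f_0,\qquad
  \int_\T f_0(x,\cdot)\dd x\equiv0 .
\end{equation}
How fast does $f$ decay when $u$ is a typical function of regularity
$\alpha\in(0,1)$? Galeati and Gubinelli \cite{GG} answered this question with
the theorem below, in which ``almost every'' refers to prevalence
(Section~\ref{sec:prev}). The purpose of this paper is to give a simpler proof
of it and of its sharpness.

Throughout, we fix $\alpha\in(0,1)$ and $p,q\in[1,\infty]$, and write
$E=B^\alpha_{p,q}(\T;\R)$. The results of \cite{GG} are stated for
$B^\alpha_{1,\infty}$, and the other spaces are mentioned in
\cite[Remark~1.6]{GG}.

\begin{theorem}\label{thm:main}
For almost every $u\in E$ and every $\tilde\alpha>\alpha$ there are constants
$C,c>0$ such that all solutions of \eqref{eq:main} obey the following bounds
for $t>0$.
\begin{enumerate}[i.]
\item If $\nu=0$ and $f_0\in H^{1/2}(\T^2)$, then
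\[ \|f_t\|_{H^{-1/2}}\le C\,t^{-\frac1{2\tilde\alpha}}\|f_0\|_{H^{1/2}} . \]
\item If $\nu\in[0,1]$ and $f_0\in L^2(\T^2)$, then
\[ \|f_t\|_{L^2}\le
   C\exp\big(-c\,t\,\nu^{\frac{\tilde\alpha}{\tilde\alpha+2}}\big)
   \|f_0\|_{L^2} . \]
\end{enumerate}
\end{theorem}

Both exponents have a heuristic explanation, which our proof follows closely.
Cut $\T$ into intervals of length $\delta$, on each of which $u$ varies by about
$\delta^\alpha$. At time $t\sim\delta^{-\alpha}$ the phases $e^{-itu}$ on
different intervals look independent. Square root cancellation then makes the
Fourier coefficients of $e^{-itu}$ as small as
$\delta^{1/2}\sim t^{-1/(2\alpha)}$. Diffusion crosses one interval in time
$\delta^2/\nu$. This matches $\delta^{-\alpha}$ when both times are of order
$\nu^{-\alpha/(\alpha+2)}$.

\medskip
\textbf{Relation with existing literature.}
Wei \cite{Wei} found an irregularity condition on $u$ that implies enhanced
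dissipation. His proof combines a Gearhart--Pr\"uss theorem with a resolvent
estimate, obtained by an ODE analysis of an extremal function. Coti Zelati and
Drivas \cite{CZD} bounded the possible dissipation rates through a
fluctuation--dissipation relation. Colombo, Coti Zelati and Widmayer \cite{CCW}
analysed explicit H\"older flows and asked what happens generically.

The answer in \cite{GG} uses fractional Brownian motion and its local
nondeterminism. Mixing is deduced, by a paraproduct estimate, from
$\rho$-irregularity \cite{CG}, which is supplied by a theorem of \cite{GG2}.
Enhanced dissipation is deduced from Wei's theorem, extended to $u\in L^1$,
whose hypothesis is checked by Khasminskii-type exponential estimates. Its
sharpness rests on a fluctuation--dissipation relation. Romito and Roveri
\cite{RR} have since carried the dissipative part of this scheme to negative
regularity, again relying on Wei's resolvent estimate.

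The proof below uses none of these tools. Beyond basic analysis and
probability, it quotes two textbook results: McDiarmid's inequality and Lions'
existence theorem for parabolic equations.

Several of its ideas have precedents. Random wavelet series have served as
transverse measures for irregularity properties, for instance in \cite{CN}.
Proving Fourier decay by a tail estimate along a net of frequencies is
classical \cite{Kahane}. Lemma~\ref{lem:invlow} is a pared-down form of
\cite[Lemma~3.1]{GG}. Exponential decay is derived from space-time Poincar\'e
inequalities in \cite{AAMN} for kinetic equations, and in \cite{ABN} for smooth
shear flows, where the inequality comes from H\"ormander's commutators. We
obtain such an inequality for merely integrable $u$ by pairing two local
averages, a device in the spirit of $L^2$ hypocoercivity \cite{DMS}. Finally,
ruling out fast decay by testing against a fixed $H^1$ function is an idea
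from \cite{CKRZ}.

\medskip
\textbf{Structure of the proof.}
Let $P_kf$ be the $k$-th Fourier coefficient of $f$ in $x$. For $u\in L^1(\T)$,
the solution of \eqref{eq:main} is given by $P_0f_t=0$ and
\begin{equation}\label{eq:modes}
  P_kf_t=e^{-\nu k^2t}\,e^{t(\nu\partial_y^2-iku)}P_kf_0,\qquad
  k\in\Z_0:=\Z\setminus\{0\}.
\end{equation}
We measure the decay of the modes as in \cite{GG}. A \emph{rate} is a
continuous increasing function $r:[0,\infty)\to[0,\infty)$.

\begin{definition}\label{def:mix}
We call $u\in L^1(\T)$ \textbf{mixing} on the scale $H^{1/2}$ with rate $r$ if,
for some $C$,
\[ \|e^{-itku}\|_{\mix}\le \frac{C}{r(t|k|)}\qquad\forall\,k\in\Z_0,\ t\ge1 . \]
\end{definition}

\begin{definition}\label{def:dif}
We call $u\in L^1(\T)$ \textbf{diffusion enhancing} with rate $r$ if, for some
$C$,
\[ \|e^{t(\nu\partial_y^2-iku)}\|_{L^2\to L^2}\le Ce^{-r(\nu/|k|)\,|k|t}
   \qquad\forall\,k\in\Z_0,\ \nu\in(0,1],\ t\ge1 . \]
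\end{definition}

Theorem~\ref{thm:main} comes with two mode-by-mode statements, which also show
that its exponents are sharp. For $E=B^\alpha_{1,\infty}$ they are
Theorems~1.4 and~1.5 of \cite{GG}.

\begin{theorem}[Inviscid case]\label{thm:inv}\leavevmode
\begin{enumerate}[a)]
\item If $u\in E$ is mixing on the scale $H^{1/2}$ with rate $r$, then
$r(t)\lesssim t^{1/(2\alpha)}$ for $t\ge1$.
\item Almost every $u\in E$ is mixing on the scale $H^{1/2}$ with rate
$t^{1/(2\tilde\alpha)}$ for every $\tilde\alpha>\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dissipative case]\label{thm:dif}\leavevmode
\begin{enumerate}[a)]
\item If $u\in E$ is diffusion enhancing with rate $r$, then
$r(\nu)\lesssim\nu^{\alpha/(\alpha+2)}$ for $\nu\in(0,1]$.
\item For almost every $u\in E$ and every $\tilde\alpha>\alpha$ there is $c>0$
such that $u$ is diffusion enhancing with rate
$c\,\nu^{\tilde\alpha/(\tilde\alpha+2)}$.
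\end{enumerate}
\end{theorem}

The argument has three ingredients.
\begin{enumerate}[1.]
\item We perturb $u$ by a series of hat functions with independent
coefficients. Each estimate uses the coefficients of one level only, with all
the others frozen.
\item One coefficient affects $e^{i\xi u}$ only on a short interval, however
large $\xi$ is. Hence the Fourier coefficients of $e^{i\xi u}$ concentrate,
and this gives mixing.
\item On each dyadic interval, two averages of the viscous solution satisfy a
simple system of ODEs, up to errors controlled by the dissipation
(Lemma~\ref{lem:two}). This gives both bounds on the dissipation rate.
\end{enumerate}

\textbf{Structure of the paper.}
Section~\ref{sec:prel} constructs the random series. Section~\ref{sec:inv}
proves Theorem~\ref{thm:inv}, and Section~\ref{sec:dif} proves
Theorems~\ref{thm:dif} and~\ref{thm:main}. Section~\ref{sec:com} records two
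by-products.

\medskip
\textbf{Notations and conventions.}
We write $a\lesssim b$ for $a\le Cb$, with subscripts to stress what $C$
depends on, and $a\sim b$ for $a\lesssim b\lesssim a$. Shear flows are real
valued. Averages are denoted by $\fint$, and norms on $\T=\R/2\pi\Z$ refer to
normalized measure. Thus $\hat h(m)=\fint_\T h(y)e^{-imy}\dd y$ and
$\|h\|_{H^s}^2=\sum_m(1+m^2)^s|\hat h(m)|^2$. Besov spaces carry the norms
\[ \|u\|_{B^\alpha_{p,q}}=\|u\|_{L^p}+
   \big\|z^{-\alpha}\|u(\cdot+z)-u\|_{L^p}\big\|_{L^q((0,\infty),\,\mathrm{d}z/z)}, \]
and satisfy the standard embeddings
$B^\alpha_{\infty,1}\hookrightarrow E\hookrightarrow
B^\alpha_{1,\infty}\hookrightarrow L^1$. In particular,
\[ [u]_\alpha:=\sup_{z\ne0}|z|^{-\alpha}\|u(\cdot+z)-u\|_{L^1}<\infty
   \qquad\forall\,u\in E. \]
For $n\ge1$ we set $\delta_n=2\pi2^{-n}$, and $\mathcal D_n$ is the family of
dyadic intervals $[j\delta_n,(j+1)\delta_n]$, $0\le j<2^n$.

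\section{Preliminaries}\label{sec:prel}

\subsection{Prevalence}\label{sec:prev}

Following \cite{HSY}, a Borel set $\mathcal N\subset E$ is \emph{shy} if some
compactly supported Borel probability measure $\mu$ on $E$ satisfies
$\mu(v+\mathcal N)=0$ for all $v\in E$. Such a measure is called
\emph{transverse} to $\mathcal N$. A property holds for \emph{almost every}
$u\in E$ if it holds outside a shy set.

\subsection{A transverse measure}

For $n\ge1$ and $0\le j<2^n$, consider the hat function
\[ \Lambda_{n,j}(y)=\big(1-\operatorname{dist}_\T(y,j\delta_n)/\delta_n\big)_+ . \]
Its support has normalized measure $2^{1-n}$. At every point of $\T$, some hat
of level $n$ is at least $1/2$. Let $Z_{n,j}$ be independent copies of a random
variable $Z$ whose density is smooth on $\R$ and supported in $[-1,1]$, and set
\begin{equation}\label{eq:W}
  W=\sum_{n\ge1}\sigma_n\sum_{0\le j<2^n}Z_{n,j}\Lambda_{n,j},\qquad
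  \sigma_n=n^{-2}2^{-n\alpha}.
\end{equation}

\begin{lemma}\label{lem:probe}
Let $\mathcal A\subset L^1(\T)$ be a Borel set with $\PP(v+W\in\mathcal A)=1$
for all $v\in L^1(\T)$. Then almost every $u\in E$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
If $|x_j|\le1$, the piecewise linear interpolant $w=\sum_jx_j\Lambda_{n,j}$
satisfies $|w|\le1$ and $|w(\cdot+z)-w|\le2\min(1,|z|/\delta_n)$. Hence
$\|w\|_{B^\alpha_{\infty,1}}\lesssim_\alpha2^{n\alpha}$, and \eqref{eq:W}
converges in $E$, uniformly over all coefficients in $[-1,1]$. It therefore
defines a continuous map from a compact product of intervals to $E$, so the
law $\mu$ of $W$ has compact support. The set $\mathcal N=E\setminus\mathcal A$
is Borel in $E$, and $\mu(v+\mathcal N)=\PP(W-v\notin\mathcal A)=0$ for all
$v\in E$.
\end{proof}

We will use McDiarmid's bounded differences inequality
\cite[Lemma~1.2]{McD}: if $X$ is a real function of $N$ independent random
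variables, and altering any one of them changes $X$ by at most $\kappa$, then
\begin{equation}\label{eq:mcd}
  \PP(|X-\E X|\ge\lambda)\le2\exp\Big(-\frac{2\lambda^2}{N\kappa^2}\Big)
  \qquad\forall\,\lambda>0 .
\end{equation}

\section{Inviscid mixing}\label{sec:inv}

When $\nu=0$, each mode is multiplied by $e^{i\xi u}$ with $\xi=-tk$. Both parts
of Theorem~\ref{thm:inv} can be read off the Fourier coefficients of this
function.

\subsection{Lower bound in terms of regularity}

\begin{lemma}\label{lem:invlow}
If $u\in E$ and $|\xi|\ge1$, then
$\|e^{i\xi u}\|_{H^{-1/2}}\gtrsim_{\alpha,u}|\xi|^{-1/(2\alpha)}$.
\end{lemma}

\begin{proof}
Let $h=e^{i\xi u}$. Parseval's identity and $|e^{ia}-e^{ib}|^2\le2|a-b|$ give
\[ \sum_m2(1-\cos mz)\,|\hat h(m)|^2=\|h(\cdot+z)-h\|_{L^2}^2
   \le2|\xi|[u]_\alpha|z|^\alpha . \]
Average over $z\in(0,2/N)$, where $N=2(1+4|\xi|[u]_\alpha)^{1/\alpha}$. The
right side is at most $1/2$, and for $|m|\ge N$ the average of $\cos mz$ is at
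most $1/2$. So $\sum_{|m|\ge N}|\hat h(m)|^2\le1/2$. Since $\|h\|_{L^2}=1$, we
conclude that $\|h\|_{H^{-1/2}}^2\ge\frac12(1+N^2)^{-1/2}$.
\end{proof}

\subsection{Upper bound in terms of Fourier coefficients}

\begin{lemma}\label{lem:mult}
If $\|h\|_{L^\infty}\le1$ and $n\ge1$, then multiplication by $h$ satisfies
\[ \|h\|_{\mix}\lesssim2^{-n/2}+n\max_{|m|\le2^{n+1}}|\hat h(m)| . \]
\end{lemma}

\begin{proof}
By duality, we must bound $\fint_\T hfg$ for unit vectors $f,g\in H^{1/2}(\T)$.
Let $f_n,g_n$ be their projections onto the frequencies $|m|\le2^n$. They
differ from $f,g$ by at most $2^{-n/2}$ in $L^2$, so
$\|fg-f_ng_n\|_{L^1}\le2\cdot2^{-n/2}$. By Cauchy--Schwarz,
$\sum_{|m|\le2^n}|\hat f(m)|\lesssim\sqrt n$, and likewise for $g$. Therefore
\[ \Big|\fint_\T hf_ng_n\Big|
   =\Big|\sum_{|m|,|m'|\le2^n}\hat f(m)\hat g(m')\hat h(-m-m')\Big|
   \lesssim n\max_{|m|\le2^{n+1}}|\hat h(m)| . \qedhere \]
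\end{proof}

\subsection{Prevalence statement and proof of Theorem~\ref{thm:inv}}

For $\beta>0$ and $u\in L^1(\T)$, define
\[ Q_\beta(u)=\sup_{\xi\in\R}\,|\xi|^{\frac1{2\beta}}\,\|e^{i\xi u}\|_{\mix}. \]

\begin{proposition}\label{prop:mix}
If $v\in L^1(\T)$ and $\beta>\alpha$, then $Q_\beta(v+W)<\infty$ almost surely.
\end{proposition}

\begin{proof}
Put $u=v+W$ and $X(\xi,m)=\fint_\T e^{i\xi u(y)-imy}\dd y$. Fix
$\gamma\in(\alpha,\beta)$ and consider pairs $(\xi,m)$ with
\begin{equation}\label{eq:range}
  2^{n\gamma}\le|\xi|\le2^{(n+1)\gamma},\qquad|m|\le2^{n+1}.
\end{equation}
Let $\E_n$ denote expectation in the coefficients of level $n$, with all other
coefficients frozen.

\emph{The mean.} Given $y$, choose $j$ with $\Lambda_{n,j}(y)\ge1/2$ and
integrate first in $Z_{n,j}$. The characteristic function of $Z$ decays faster
than any power, so for every $R>0$
\[ |\E_ne^{i\xi u(y)}|\le\big|\E e^{i\xi\sigma_n\Lambda_{n,j}(y)Z}\big|
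   \lesssim_R(|\xi|\sigma_n)^{-R}\le\big(n^22^{-n(\gamma-\alpha)}\big)^R . \]
Taking $R>1/(\gamma-\alpha)$ and averaging in $y$, we get
$|\E_nX(\xi,m)|\lesssim2^{-n}$.

\emph{The fluctuation.} Altering one of the $2^n$ coefficients $Z_{n,j}$
changes $u$ only on the support of $\Lambda_{n,j}$. The integrand of $X$ has
modulus one, so $X$ changes by at most $2^{2-n}$. Apply \eqref{eq:mcd} to the
real and imaginary parts of $X$, and then integrate over the frozen
coefficients:
\[ \PP\big(|X(\xi,m)-\E_nX(\xi,m)|\ge2n2^{-n/2}\big)\le4e^{-n^2/8}. \]

\emph{The union bound.} Restricting $\xi$ to a $2^{-n}$-net of its range leaves
$O(2^{n(2+\gamma)})$ pairs in \eqref{eq:range}, and
$\sum_n2^{n(2+\gamma)}e^{-n^2/8}<\infty$. By the Borel--Cantelli lemma, almost
surely $|X|\lesssim n2^{-n/2}$ at all these pairs for all large $n$. As $X$ is
Lipschitz in $\xi$ with constant $\|u\|_{L^1}$, this bound extends to all pairs
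in \eqref{eq:range}. Lemma~\ref{lem:mult} now gives
\[ \|e^{i\xi u}\|_{\mix}\lesssim n^22^{-n/2}\lesssim|\xi|^{-\frac1{2\beta}} \]
for all large $|\xi|$. For the remaining $\xi$, the operator norm is at most
$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
For a), apply Definition~\ref{def:mix} with $k=1$ to the constant function $1$,
and compare with Lemma~\ref{lem:invlow}.

For b), observe that $Q_\beta$ is a supremum of the $L^1$-continuous maps
$u\mapsto|\xi|^{1/(2\beta)}|\fint_\T e^{i\xi u}fg|$, where $f,g$ are
trigonometric polynomials of unit $H^{1/2}$ norm. It is thus lower
semicontinuous, and
\[ \mathcal A_{\rm mix}=\{u\in L^1(\T):Q_\beta(u)<\infty
   \text{ for all }\beta>\alpha\} \]
is Borel, since it suffices to consider rational $\beta$. By
Proposition~\ref{prop:mix} and Lemma~\ref{lem:probe}, this set contains almost
every $u\in E$.
\end{proof}

\section{Enhanced dissipation}\label{sec:dif}

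Let $u\in L^1(\T)$ and $\nu\in(0,1]$. Replacing $(t,\nu)$ by $(|k|t,\nu/|k|)$,
and conjugating if $k<0$, reduces Definition~\ref{def:dif} to $k=1$. So we
study the semigroup $S^\nu_t$ of
\begin{equation}\label{eq:g}
  \partial_tg+iug=\nu\partial_y^2g .
\end{equation}
Since $H^1(\T)\subset L^\infty(\T)$, the form
$\fint_\T(\nu g'\bar\phi'+iug\bar\phi)$ is bounded on $H^1$, and its real part
at $\phi=g$ is $\nu\|g'\|_{L^2}^2$. For such a form, Lions' theorem
\cite[Chapter~3]{LM} provides, for each $g_0\in L^2$, a unique weak solution in
$L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$ for all $T$, and
\begin{equation}\label{eq:energy}
  \|g_0\|_{L^2}^2-\|g_t\|_{L^2}^2=2\nu\int_0^t\|\partial_yg_s\|_{L^2}^2\dd s .
\end{equation}

\subsection{Two local averages}

From now on, $\|\cdot\|$ is the norm of $L^2(0,1)$, and integrals without
limits are over $z\in(0,1)$. For an interval
$I=[y_I,y_I+\delta_n]\in\mathcal D_n$ and $s,z\in[0,1]$, set
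\[ \tau=\delta_n^2/\nu,\qquad u_I(z)=u(y_I+\delta_nz),\qquad
   G_I(s,z)=g_{\tau s}(y_I+\delta_nz), \]
and let $D_I(s)=\|\partial_zG_I(s)\|$. Then $G=G_I$ is a weak solution of
\begin{equation}\label{eq:cell}
  \partial_sG+iVG=\partial_z^2G,\qquad V=\tau u_I,
\end{equation}
with test functions in $H^1_0(0,1)$. A change of variables and
\eqref{eq:energy} give
\begin{equation}\label{eq:sum}
\begin{aligned}
  \|g_{\tau s}\|_{L^2}^2&=2^{-n}\sum_{I\in\mathcal D_n}\|G_I(s)\|^2,\\
  \|g_0\|_{L^2}^2-\|g_\tau\|_{L^2}^2
  &=2^{1-n}\sum_{I\in\mathcal D_n}\int_0^1D_I^2\dd s .
\end{aligned}
\end{equation}

Following Wei \cite{Wei}, we measure a real $V\in L^1(0,1)$ by the distance of
its primitive $\psi$ from the affine functions:
\[ M(V)=\min_{c_1,c_2\in\R}\|\psi-c_1-c_2z\| . \]
This is a seminorm, it vanishes exactly on constants, and $M(V)\le\int|V|$.
The derivatives of the mean zero functions in $H^1_0(0,1)$ are precisely the
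$L^2$ functions orthogonal to $1$ and $z$. So an integration by parts gives
\begin{equation}\label{eq:dual}
  M(V)=\max\Big\{\Big|\int V\phi\Big|:\
  \phi\in H^1_0((0,1);\mathbb C),\ \int\phi=0,\ \|\phi'\|\le1\Big\}.
\end{equation}

\begin{lemma}\label{lem:two}
Fix $I$ and write $G=G_I$, $D=D_I$, $V=\tau u_I$, $M=M(V)$. Let $\theta$ be a
maximizer in \eqref{eq:dual} with $\int V\theta=M$. Put $\chi(z)=6z(1-z)$,
$\omega=\int V\chi$ and
\[ a(s)=e^{i\omega s}\int\chi\,G(s),\qquad b(s)=e^{i\omega s}\int\theta\,G(s). \]
Then $a,b\in H^1(0,1)$ and, for almost all $s$ and with an absolute constant,
\begin{equation}\label{eq:two}
  \|G\|\le|a|+D,\qquad|b|\le D,\qquad|a'|+|b'+iMa|\lesssim(1+M)D .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\chi\ge0$ and $\int\chi=1$. Replacing $(V,G)$ by
$(V-\omega,e^{i\omega s}G)$ preserves \eqref{eq:cell}, $M$ and $\theta$, so we
may assume $\omega=\int V\chi=0$.

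Any two values of $G(s)$ differ by at most $D(s)$, and $a$ is an average of
$G$. Hence $|G-a|\le D$ pointwise. This proves the first inequality, and also
the second, because $b=\int\theta\,(G-a)$ and $|\theta|\le1$.

For any $\zeta\in H^1_0(0,1)$, the function $\zeta-\chi\int\zeta$ has mean zero
and the same integral against $V$ as $\zeta$. So \eqref{eq:dual} yields
$|\int V\zeta|\lesssim M\|\zeta'\|$. We use this for $\zeta=\phi\,(G-a)$ with
$\phi\in\{\chi,\theta\}$, where
$\|\zeta'\|\le(\|\phi'\|+\sup|\phi|)D\lesssim D$. Testing \eqref{eq:cell}
against $\phi$ then gives
\[ \Big|\frac{\mathrm d}{\mathrm ds}\int\phi\,G+ia\int V\phi\Big|
   =\Big|\int\phi'\,\partial_zG+i\int V\phi\,(G-a)\Big|\lesssim(1+M)D . \]
The left side is $|a'|$ for $\phi=\chi$ and $|b'+iMa|$ for $\phi=\theta$.
\end{proof}

Given $\beta>0$ and $\nu\in(0,1]$, we will use the lemma at the level $n$
determined by
\begin{equation}\label{eq:scale}
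  \nu^{\frac1{\beta+2}}\le\delta_n<2\nu^{\frac1{\beta+2}},
  \qquad\text{so that}\qquad
  1\le\tau\delta_n^\beta<2^{\beta+2},\quad\tau\sim\nu^{-\frac\beta{\beta+2}} .
\end{equation}

\subsection{Lower bound in terms of regularity}

If $M$ is bounded on one interval, then the average $a$ moves slowly there.

\begin{lemma}\label{lem:slow}
Let $u\in L^1(\T)$ be diffusion enhancing with rate $r$, and let $\nu\in(0,1]$.
If $\tau M(u_I)\le K$ for some $I\in\mathcal D_n$, then
$r(\nu)\lesssim_{u,r,K}1/\tau$.
\end{lemma}

\begin{proof}
Take $g_0=\mathbf 1_I$. Then $\|g_0\|_{L^2}^2=2^{-n}$, $a(0)=1$, and
$\int_0^1D_I^2\dd s\le1/2$ by \eqref{eq:sum}. By \eqref{eq:two} and
Cauchy--Schwarz, $|a(s)-1|\lesssim(1+K)\sqrt s$. Thus $|a(s_0)|\ge1/2$ for some
$s_0=s_0(K)\in(0,1]$. Using \eqref{eq:sum} and $\chi\le3/2$, we find
\[ \|S^\nu_{\tau s_0}\|_{L^2\to L^2}\ge\|G_I(s_0)\|\ge\tfrac23|a(s_0)|
   \ge\tfrac13 . \]
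On the other hand, $\|S^\nu_t\|_{L^2\to L^2}\le Ce^{-r(\nu)t}$ for $t\ge1$.
Since $S^\nu_t$ is a contraction, this also holds for $t<1$ once we take
$C\ge e^{r(1)}$. Hence $r(\nu)\tau s_0\le\log(3C)$.
\end{proof}

\begin{proposition}\label{prop:diflow}
If $u\in E$ is diffusion enhancing with rate $r$, then
$r(\nu)\lesssim\nu^{\alpha/(\alpha+2)}$ for $\nu\in(0,1]$.
\end{proposition}

\begin{proof}
Choose $n$ by \eqref{eq:scale} with $\beta=\alpha$. For each
$I\in\mathcal D_n$,
\[ M(u_I)\le\fint_I\Big|u-\fint_Iu\Big|
   \le\int_{-1}^1\fint_I|u(y+\delta_nz)-u(y)|\dd y\dd z . \]
The average of the right side over $I\in\mathcal D_n$ is at most
$2[u]_\alpha\delta_n^\alpha$. So some $I$ satisfies
$\tau M(u_I)\le2^{\alpha+3}[u]_\alpha$, and Lemma~\ref{lem:slow} applies.
\end{proof}

\subsection{Upper bound in terms of Wei's condition}

For $\beta>0$, define
\[ \Gamma_\beta(u)=\inf_{n\ge1}\ \min_{I\in\mathcal D_n}\
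   \delta_n^{-\beta}M(u_I). \]
The inequality $\Gamma_\beta(u)>0$ is Wei's condition, restricted to dyadic
intervals. The next statement is his criterion \cite[Theorem~5.1]{Wei}, in the
$L^1$ form of \cite{GG}. The idea of our proof is that $b$ is controlled by the
dissipation, while $b'\approx-iMa$; this forces $a$ to be controlled as well.

\begin{proposition}\label{prop:wei}
Let $u\in L^1(\T)$ satisfy $\Gamma_\beta(u)>0$. There are $C,c>0$, depending
only on $\Gamma_\beta(u)$, such that
\[ \|S^\nu_t\|_{L^2\to L^2}\le C\exp\big(-c\,t\,\nu^{\frac\beta{\beta+2}}\big)
   \qquad\forall\,\nu\in(0,1],\ t\ge0 . \]
\end{proposition}

\begin{proof}
Implicit constants depend only on $\Gamma_\beta(u)$. Choose $n$ by
\eqref{eq:scale}, fix $I\in\mathcal D_n$, and use the notation of
Lemma~\ref{lem:two}. Then $M=\tau M(u_I)\ge\Gamma_\beta(u)$, so
$1+M\lesssim M$. With $\eta(s)=s(1-s)$, an integration by parts gives
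\[ iM\int_0^1\eta^2|a|^2\dd s
   =\int_0^1\eta^2\,\bar a\,(b'+iMa)\dd s
   +\int_0^1b\,\big(2\eta\eta'\bar a+\eta^2\bar a'\big)\dd s . \]
Divide by $M$ and insert \eqref{eq:two}:
\[ \int_0^1\eta^2|a|^2\dd s\lesssim\int_0^1\big(\eta|a|D+D^2\big)\dd s . \]
By Young's inequality, $\int_0^1\eta^2|a|^2\dd s\lesssim\int_0^1D^2\dd s$. As
$\|G\|\le|a|+D$, we arrive at the Poincar\'e inequality
\[ \int_0^1\eta^2\|G_I\|^2\dd s\lesssim\int_0^1D_I^2\dd s . \]
Now average over $I\in\mathcal D_n$. Since $\|g_t\|_{L^2}$ is nonincreasing,
\eqref{eq:sum} yields
\[ \|g_\tau\|_{L^2}^2\lesssim\int_0^1\eta^2\|g_{\tau s}\|_{L^2}^2\dd s
   \lesssim\|g_0\|_{L^2}^2-\|g_\tau\|_{L^2}^2 . \]
Thus $\|S^\nu_\tau\|_{L^2\to L^2}\le e^{-c_0}$ for some $c_0>0$ depending only
on $\Gamma_\beta(u)$. Iterating gives
$\|S^\nu_t\|_{L^2\to L^2}\le e^{c_0-c_0t/\tau}$, and
$\tau\sim\nu^{-\beta/(\beta+2)}$ finishes the proof.
\end{proof}

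\subsection{Prevalence statement and proof of Theorems~\ref{thm:dif}
and~\ref{thm:main}}

\begin{proposition}\label{prop:small}
If $v\in L^1(\T)$ and $\beta>\alpha$, then $\Gamma_\beta(v+W)>0$ almost surely.
\end{proposition}

\begin{proof}
Put $u=v+W$, and fix $\ell$ so large that $L=2^\ell-1$ satisfies
$L(\beta-\alpha)>1$. Given $I\in\mathcal D_n$, consider the $L$ hats of level
$n+\ell$ centred in the interior of $I$. Rescaled to $(0,1)$, they become
$\lambda_j(z)=(1-|2^\ell z-j|)_+$, $1\le j\le L$, whatever $n$ and $I$ are. A
nontrivial combination of the $\lambda_j$ is not constant, since it vanishes at
$0$. Hence $|x|_*=M(\sum_jx_j\lambda_j)$ is a norm on $\R^L$, depending only on
$\ell$.

Freeze all coefficients of $W$ except the vector $x\in\R^L$ attached to these
hats. If two values $x,x'$ both give $M(u_I)\le\varepsilon\delta_n^\beta$, the
triangle inequality shows that
$\sigma_{n+\ell}|x-x'|_*\le2\varepsilon\delta_n^\beta$. All such values
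therefore lie in a ball of radius
$2\varepsilon\delta_n^\beta/\sigma_{n+\ell}$. Since $x$ has a bounded density,
\[ \PP\big(M(u_I)\le\varepsilon\delta_n^\beta\big)
   \lesssim\big(\varepsilon\delta_n^\beta/\sigma_{n+\ell}\big)^L
   \lesssim\varepsilon^Ln^{2L}2^{-nL(\beta-\alpha)} . \]
Summing over the $2^n$ intervals $I\in\mathcal D_n$ and over $n$ gives
$\PP(\Gamma_\beta(u)<\varepsilon)\lesssim\varepsilon^L$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dif}]
Part a) is Proposition~\ref{prop:diflow}. For b), note that $\Gamma_\beta$ is a
countable infimum of continuous functions on $L^1(\T)$. So
\[ \mathcal A_{\rm dif}=\{u\in L^1(\T):\Gamma_\beta(u)>0
   \text{ for all }\beta>\alpha\} \]
is Borel, rational $\beta$ being again sufficient. By
Proposition~\ref{prop:small} and Lemma~\ref{lem:probe}, it contains almost
every $u\in E$. For $u\in\mathcal A_{\rm dif}$ and $\tilde\alpha>\alpha$,
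Proposition~\ref{prop:wei} gives
\begin{equation}\label{eq:final}
  \|e^{t(\nu\partial_y^2-iku)}\|_{L^2\to L^2}
  =\big\|S^{\nu/|k|}_{|k|t}\big\|_{L^2\to L^2}
  \le C\exp\big(-c\,t\,\nu^{\frac{\tilde\alpha}{\tilde\alpha+2}}
  |k|^{\frac2{\tilde\alpha+2}}\big)
\end{equation}
for all $k\in\Z_0$, $\nu\in(0,1]$ and $t\ge0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:probe}, almost every $u\in E$ lies in
$\mathcal A_{\rm mix}\cap\mathcal A_{\rm dif}$. Fix such a $u$ and
$\tilde\alpha>\alpha$. If $\nu=0$, then \eqref{eq:modes} gives
\[ \|f_t\|_{H^{-1/2}}^2\le\sum_{k\in\Z_0}\|P_kf_t\|_{H^{-1/2}}^2
   \le Q_{\tilde\alpha}(u)^2\,t^{-\frac1{\tilde\alpha}}
   \sum_{k\in\Z_0}\|P_kf_0\|_{H^{1/2}}^2 . \]
The last sum is at most $\|f_0\|_{H^{1/2}}^2$. This proves i., as well as its
refinement from $L^2_xH^{1/2}_y$ to $L^2_xH^{-1/2}_y$ noted in \cite{GG}. For
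$\nu>0$, part ii.\ follows from \eqref{eq:modes}, \eqref{eq:final} and
Parseval's identity in $x$. For $\nu=0$ it holds because the $L^2$ norm is
conserved.
\end{proof}

\section{Further comments}\label{sec:com}

\begin{enumerate}[1.]
\item Wei's condition is also necessary. Suppose that $u\in L^1(\T)$ is
diffusion enhancing with rate $c\,\nu^{\beta/(\beta+2)}$, and let
$I\in\mathcal D_n$. By Lemma~\ref{lem:slow} with $K=1$, every $\nu\in(0,1]$
with $\nu\ge\delta_n^2M(u_I)$ satisfies $\nu\gtrsim\delta_n^{\beta+2}$. So
either $\delta_n^2M(u_I)>1$ or $\delta_n^2M(u_I)\gtrsim\delta_n^{\beta+2}$. In
both cases $M(u_I)\gtrsim\delta_n^\beta$, and thus $\Gamma_\beta(u)>0$.

\item Propositions~\ref{prop:mix} and~\ref{prop:small} require only that $v$ be
integrable. Hence every $v\in L^1(\T)$ has a perturbation by a function in
$B^\alpha_{\infty,1}$ for which both conclusions of Theorem~\ref{thm:main}
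hold.
\end{enumerate}

\end{document}
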